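\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title{Pure-Injectivity of Cosilting Objects and Large Cardinals}
\author{Claude}
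\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two assertions: that every cosilting object in a well generated triangulated category is pure-injective, and that every locally presentable abelian category with enough injectives is a Grothendieck category. We prove that both are false if there is a strongly compact cardinal, and that both are true if there is no inner model with a measurable cardinal. Hence they are independent of ZFC, provided that strongly compact cardinals are consistent. The result on abelian categories answers a question of Positselski.
\end{abstract}

\maketitle

\section{Introduction}

Pure-injectivity is the property which connects cotilting theory with definable classes and with Grothendieck categories. It was proved for cotilting modules by Bazzoni \cite{Baz}, for $n$-cotilting modules by \v S\v tov\'\i\v cek \cite{St}, for cosilting modules by Breaz and Pop \cite[Theorem 4.7]{BP}, for bounded cosilting complexes by Marks and Vit\'oria \cite{MV}, and for $1$-cotilting objects of Grothendieck categories by \v Coupek and \v S\v tov\'\i\v cek \cite{CS}. Cosilting objects can be defined in every triangulated category with products \cite{NSZ,PV}, and one would like to know whether these results are instances of a general theorem. The question was raised in \cite{AMV} for compactly generated categories, and a theory of purity for well generated categories was developed in \cite{SS}. There is a parallel problem for abelian categories: motivated by the tilting-cotilting correspondence, Positselski \cite{Po} asked whether a locally presentable abelian category can have enough injectives without being a Grothendieck category. By \cite{PS19}, this is again a question about pure-injectivity.

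The subject of this paper is therefore the following pair of assertions.
\begin{enumerate}[{\rm (A)}]
\item \textit{Every locally presentable abelian category with enough injectives is a Grothendieck category.}
\item \textit{Every cosilting object in a well generated triangulated category is pure-injective.}
\end{enumerate}
Our main result, Theorem \ref{main}, says that both assertions are false if a strongly compact cardinal exists, and that both are true if there is no inner model with a measurable cardinal, for instance if $V=L$. No enhancement and no boundedness condition is assumed in (B). The counterexample is explicit. For every inaccessible cardinal $\theta$ we exhibit an object of a locally $\theta$-presentable abelian category which is not pure-injective, and which is injective exactly when $\theta$ is strongly compact (Theorem \ref{example}). In that case it is a cotilting object of the derived category (Corollary \ref{derived}). We also place the failure of (A) between two extension properties of filters (Theorem \ref{filters}), and we prove in ZFC that (A) holds for locally $\aleph_n$-presentable categories, $n<\omega$ (Theorem \ref{aleph}).

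The counting argument of \cite{Baz,BP,St} is used only for Theorem \ref{aleph}. The other positive results come from Section \ref{class}, where a failure of pure-injectivity is turned into non-regular ultrafilters, in the spirit of the theorem of \L o\'s on slender groups (see \cite[Chapter III]{EM}). Such ultrafilters are then excluded by a theorem of Donder \cite{Do}. A comparable dependence on large cardinals is known for a characterization of $\Sigma$-pure-injective modules, by Breaz \cite{Br} and \v Saroch \cite{Sa}.

We use the following notation. For an object $X$ of an additive category and a set $I$, the canonical morphisms are $\varepsilon_i:X\to X^{(I)}$, $\iota_i:X\to X^I$, and the diagonal $\Delta:X\to X^I$. Projections of products are denoted by $\pi_i$. As in \cite{CS,SS}, $X$ is {\sl pure-injective} if for every set $I$ there is $g:X^I\to X$ such that $g\iota_i=1_X$ for all $i$. For modules and for compactly generated triangulated categories this is the usual notion, see \cite[Theorem 7.1]{JL} and \cite{Kr00}.

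All filters are proper. A filter is {\sl $\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets. An uncountable regular cardinal $\theta$ is {\sl strongly compact} if every $\theta$-complete filter extends to a $\theta$-complete ultrafilter. Such a cardinal is (strongly) inaccessible. An ultrafilter $\CU$ on a set $\Omega$ is {\sl uniform} if all its members have cardinality $|\Omega|$. It is {\sl $\chi$-regular} if it contains a family $(A_\xi)_{\xi<\chi}$ which is {\sl point-finite}, i.e. every element of $\Omega$ lies in $A_\xi$ for only finitely many $\xi$. For a regular cardinal $\nu$, it is {\sl $\nu$-indecomposable} if every map $\Omega\to\nu$ is bounded on a member of $\CU$. Other notions can be found in \cite{AR,Je,Ne}.

\section{The class $\CS_J$}\label{class}

In this section $\CA$ is a complete and cocomplete abelian category with an injective cogenerator $J$. Coproducts are exact in $\CA$, since $\Hom_\CA(-,J)$ is exact and faithful. For direct limits we have the following criterion.

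\begin{theorem}\label{AB5}\cite{PS19}
Direct limits are exact in $\CA$ if and only if $J$ is pure-injective.
\end{theorem}

We call a family $(u_i)_{i\in I}$ of morphisms $X\to J$ {\sl summable} if there is $g:X^I\to J$ with $g\iota_i=u_i$ for all $i$. Subfamilies of summable families are summable. Let $\fa(X)$ be the set of those $u:X\to J$ for which all constant families with value $u$ are summable. If $u\in\fa(Y)$ and $f:X\to Y$, then $uf\in\fa(X)$. The obstruction to the pure-injectivity of $J$ will be the class
$$\CS_J=\{X\in\CA\mid \fa(X)=0\}.$$

\begin{lemma}\label{chi}
For every $X\in\CA$ there is an infinite cardinal $\chi_X$ such that, in every summable family $(u_i)$ of morphisms $X\to J$, we have $u_i\notin\fa(X)$ for fewer than $\chi_X$ indices $i$.
\end{lemma}
\begin{proof}
For each $u\notin\fa(X)$ choose a cardinal $\nu_u$ such that the constant family of size $\nu_u$ with value $u$ is not summable. Then $u$ occurs fewer than $\nu_u$ times in any summable family. Take any infinite $\chi_X>\sum_u\nu_u$.
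\end{proof}

\begin{lemma}\label{closure}
The following statements are true:
\begin{enumerate}[{\rm (1)}]
\item If $X$ is a subobject of $Y$, then every $u\in\fa(X)$ extends to an element of $\fa(Y)$.
\item The class $\CS_J$ is closed under subobjects and coproducts.
\item $J$ is pure-injective if and only if $\CS_J=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $I=\chi_Y$, and choose $g:X^I\to J$ with $g\iota_i=u$ for all $i$. Since $X^I\to Y^I$ is a monomorphism, $g$ extends to $g':Y^I\to J$. The morphisms $g'\iota_i$ extend $u$ and form a summable family, so one of them lies in $\fa(Y)$ by Lemma \ref{chi}.

(2) For subobjects we use (1). For coproducts we restrict to the summands.

(3) If $1_J\in\fa(J)$, then $\fa(X)=\Hom_\CA(X,J)$ for all $X$, hence $\CS_J=0$. Conversely, suppose that $\CS_J=0$. Let $S=\fa(J)$, and let $e:J\to J^S$ be the morphism whose $u$-th component is $u$. By (1), $\Ker(e)\in\CS_J$. Thus $e$ is a monomorphism, and it has a left inverse $r$. Given a set $I$, choose for each $u\in S$ a morphism $g_u:J^I\to J$ with $g_u\iota_i=u$ for all $i$. Together they define $g:J^I\to J^S$ with $g\iota_i=e$. Then $rg\iota_i=1_J$ for all $i$.
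\end{proof}

A morphism $\varphi:X\to\prod_{i\in\Omega}Y_i$ is {\sl supported in} $A\subseteq\Omega$ if $\pi_i\varphi=0$ for all $i\notin A$. For $g:\prod_{i\in\Omega}Y_i\to J$ we put
$$\CN(X,g)=\{A\subseteq\Omega\mid g\varphi=0\text{ for every such }\varphi\text{ supported in }A\}.$$
This family is closed under subsets. It is closed under finite unions, since a morphism supported in $A\cup B$ is the sum of a morphism supported in $A$ and a morphism supported in $B$.

\begin{proposition}\label{nonregular}
Let $X\in\CS_J$ and $g:\prod_{i\in\Omega}Y_i\to J$. No ultrafilter on $\Omega$ which is disjoint from $\CN(X,g)$ is $\chi_X$-regular.
\end{proposition}
\begin{proof}
Put $\chi=\chi_X$, and suppose that $(A_\xi)_{\xi<\chi}$ is a point-finite family of sets outside $\CN(X,g)$. Choose $\varphi_\xi$ supported in $A_\xi$ with $g\varphi_\xi\neq0$. The finite sums
$$\pi_i\psi=\sum_{\xi\,:\,i\in A_\xi}\pi_i\varphi_\xi\pi_\xi\qquad(i\in\Omega)$$
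define a morphism $\psi:X^\chi\to\prod_{i\in\Omega}Y_i$ with $\psi\iota_\xi=\varphi_\xi$. Hence $(g\varphi_\xi)_{\xi<\chi}$ is summable. None of its members lies in $\fa(X)=0$, which contradicts Lemma \ref{chi}.
\end{proof}

\begin{corollary}\label{Los}
Let $X\in\CS_J$ and $g:\prod_{i\in\Omega}Y_i\to J$. Let $\kappa$ be an infinite cardinal such that all uniform ultrafilters on cardinals $\lambda$ with $\kappa\leq\lambda\leq|\Omega|$ are $\chi_X$-regular. Then $\Omega\setminus Z\in\CN(X,g)$ for some $Z\subseteq\Omega$ with $|Z|<\kappa$.
\end{corollary}
\begin{proof}
Otherwise the sets $\Omega\setminus(N\cup Z)$, with $N\in\CN(X,g)$ and $|Z|<\kappa$, are non-empty and closed under finite intersections, so they belong to an ultrafilter $\CU$. This ultrafilter is disjoint from $\CN(X,g)$, and its members have at least $\kappa$ elements. Its restriction to a member of least cardinality is uniform, hence $\chi_X$-regular. Then $\CU$ is $\chi_X$-regular, contrary to Proposition \ref{nonregular}.
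\end{proof}

\section{Locally Presentable Categories}

A locally $\kappa$-presentable abelian category is complete and has a generator, and its $\kappa$-directed colimits are exact \cite[Chapter 1]{AR}. If it has enough injectives, then it has an injective cogenerator $J$, namely any injective object containing the product of all quotients of a generator. By Theorem \ref{AB5}, it is then a Grothendieck category if and only if $J$ is pure-injective.

We need two lemmas on $\kappa$-directed colimits. The first is due to Positselski and Rosick\'y \cite[Theorem 2.2]{PR}, and we include a short proof.

\begin{lemma}\label{presentable}
Let $\kappa$ be a regular cardinal. A cocomplete abelian category with a generator $G$ and exact $\kappa$-directed colimits is locally presentable.
\end{lemma}
\begin{proof}
Let $S$ be the set of subobjects of $G$, and let $\lambda\geq\kappa$ be a regular cardinal greater than the number of subobjects of $G^{(S)}$. By \cite[Theorem 1.20]{AR} it suffices to show that $G$ is $\lambda$-presentable. Consider a $\lambda$-directed colimit $Y=\varinjlim Y_i$. If $N\subseteq G^{(S)}$ and a morphism $N\to Y_i$ vanishes in $Y$, then $N$ is the union of the kernels of the morphisms $N\to Y_j$, so it is equal to one of them. In particular, $\varinjlim\Hom(G,Y_i)\to\Hom(G,Y)$ is injective.

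Given $f:G\to Y$, the pullbacks $P_i=G\times_YY_i$ have colimit $G$. Hence some $P_i\to G$ is an epimorphism, and there is $G^{(S)}\to P_i$ such that the composite $G^{(S)}\to G$ is an epimorphism. By the first paragraph, the kernel of this composite vanishes in some $P_j$. Then $P_j\to G$ has a section, so $f$ factors through $Y_j$.
\end{proof}

\begin{lemma}\label{limit}
Consider a complete and cocomplete abelian category with exact $\kappa$-directed colimits. Let $u:X\to J$ be a morphism with $J$ injective, and let $\CF$ be a $\kappa$-complete filter on $\Omega$. Then there is $g:X^\Omega\to J$ with $g\Delta=u$ which factors through the projection $X^\Omega\to X^A$ for every $A\in\CF$.
\end{lemma}
\begin{proof}
The morphism $X\to\varinjlim_{A\in\CF}X^A$ is a $\kappa$-directed colimit of diagonals, hence a monomorphism. Extend $u$ along it.
\end{proof}

A $\nu$-indecomposable ultrafilter is not $\nu$-regular, and for $\nu=\omega$ both properties mean that the ultrafilter is $\aleph_1$-complete. So, for $\nu=\chi=\omega$, each of the conditions (1) and (3) below says that $\kappa$ is $\omega_1$-strongly compact in the sense of \cite{BM}.

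\begin{theorem}\label{filters}
Each of the following statements implies the next one:
\begin{enumerate}[{\rm (1)}]
\item There are regular cardinals $\nu<\kappa$ such that every $\kappa$-complete filter extends to a $\nu$-indecomposable ultrafilter.
\item There is a locally presentable abelian category with enough injectives which is not a Grothendieck category.
\item There are infinite cardinals $\chi$ and $\kappa$ such that every $\kappa$-complete filter extends to an ultrafilter which is not $\chi$-regular.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) Let $k$ be the field with two elements. We say that a linear form $m:k^\Omega\to k$ is concentrated on $A\subseteq\Omega$ if $m(f)$ depends only on $f|_A$. Let $\BT(\Omega)$ be the set of forms $m$ such that every map $\Omega\to\nu$ is bounded on some set on which $m$ is concentrated. It contains the evaluations at points. For $m\in\BT(\Omega)$ and $m_i\in\BT(\Omega')$, $i\in\Omega$, the composite form
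$$f\longmapsto m\big((m_i(f))_{i\in\Omega}\big)$$
belongs to $\BT(\Omega')$. Indeed, given $p:\Omega'\to\nu$, choose $q(i)<\nu$ such that $m_i$ is concentrated on $\{p<q(i)\}$, and $\xi<\nu$ such that $m$ is concentrated on $\{q<\xi\}$. Then the composite is concentrated on $\{p<\xi\}$.

Thus $\BT$ is a monad on sets. Its operations include an addition which commutes with all operations. Therefore the $\BT$-modules form a complete and cocomplete abelian category with projective generator $\BT(1)$, in which limits are computed on underlying sets and epimorphisms are the surjections (see \cite[Sections 1 and 3]{PS19}). Let $\CA$ be the opposite category. Then $J=\BT(1)$ is an injective cogenerator of $\CA$, and $J^\Omega=\BT(\Omega)$. A morphism $g:J^\nu\to J$ is an element of $\BT(\nu)$, so it is concentrated on a bounded set, and $g\iota_\xi=0$ for all large $\xi$. Hence $J$ is not pure-injective, and $\CA$ is not a Grothendieck category. It remains to verify the hypotheses of Lemma \ref{presentable}.

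If $\CU$ is a $\nu$-indecomposable ultrafilter on $I$, the limit along $\CU$ is an element of $\BT(I)$. It gives an operation $\lim_\CU:M^I\to M$ on each $\BT$-module $M$. This operation commutes with homomorphisms, sends a constant family to its value, and depends only on the coordinates in any given member of $\CU$. Now let $f_i:M_i\to N_i$ be an inverse system of surjections indexed by a $\kappa$-directed set $I$, with transition maps $p_{ij}:M_j\to M_i$. By (1), we can choose $\CU$ containing all sets $\{j\mid j\geq i\}$. For $(y_i)\in\varprojlim N_i$, choose $z_j\in f_j^{-1}(y_j)$ and put $x_i=\lim_\CU(p_{ij}(z_j))_{j\geq i}$. Then $(x_i)\in\varprojlim M_i$ and $f_i(x_i)=y_i$. So $\kappa$-directed colimits are exact in $\CA$.

The partitions $P$ of a set $\Omega$ into at most $2^\kappa$ blocks form a $\kappa$-directed set under refinement, and they give subobjects $J^P\subseteq J^\Omega$. The map $\BT(\Omega)\to\varprojlim\BT(P)$ is injective, because every $f\in k^\Omega$ is constant on the blocks of some $P$. Hence $J^\Omega$ is the union of the $J^P$. Every $Y\in\CA$ embeds in some $J^\Omega$, and $Y=\varinjlim(Y\cap J^P)$ by exactness. Therefore the subobjects of $J^{2^\kappa}$ generate $\CA$. They form a set, being the quotients of the $\BT$-module $\BT(2^\kappa)$.

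(2)$\Rightarrow$(3) Suppose that the category is locally $\kappa$-presentable, and let $J$ be an injective cogenerator. Since $J$ is not pure-injective, Lemma \ref{closure} gives $X\in\CS_J$ and a non-zero morphism $u:X\to J$. For a $\kappa$-complete filter $\CF$ on $\Omega$, take $g$ as in Lemma \ref{limit}. Then $\CN(X,g)$ contains the complements of the members of $\CF$, but not $\Omega$. Hence there is an ultrafilter which contains the complements of all members of $\CN(X,g)$. It extends $\CF$, and it is not $\chi_X$-regular by Proposition \ref{nonregular}.
\end{proof}

Condition (3) has large cardinal strength, by the following theorem of Donder (see also \cite[Theorem 1.6]{Li}).

\begin{theorem}\label{Donder}\cite[Theorem 4.5]{Do}
If there is no inner model with a measurable cardinal, then every uniform ultrafilter on a cardinal $\lambda$ is $\chi$-regular for all infinite $\chi<\lambda$.
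\end{theorem}

Regularity also follows from square principles. For an uncountable regular cardinal $\lambda$, the principle $\square(\lambda)$ asserts that there are closed unbounded sets $C_\beta\subseteq\beta$, for the limit ordinals $\beta<\lambda$, with two properties: $C_\xi=C_\beta\cap\xi$ whenever $\xi$ is a limit point of $C_\beta$, and no closed unbounded $C\subseteq\lambda$ satisfies $C_\xi=C\cap\xi$ for all its limit points $\xi<\lambda$. By Jensen's work \cite{Jen}, it holds in $L$ for all successor cardinals. The next lemma is a variant of \cite[Theorem 1.4]{Do}. We prove it by a recursion of the kind used in \cite{To}.

\begin{lemma}\label{square}
If $\square(\lambda)$ holds, then every uniform ultrafilter on $\lambda$ is $\chi$-regular for all regular $\chi<\lambda$.
\end{lemma}
\begin{proof}
We define maps $t_\beta:\beta\to\lambda$ by recursion. The map $t_{\beta+1}$ extends $t_\beta$ by $t_{\beta+1}(\beta)=0$. If $\beta$ is a limit ordinal and $\alpha<\beta$, let $\eta$ be the least element of $C_\beta$ greater than $\alpha$. Put $t_\beta(\alpha)=\eta$ if $\alpha\in C_\beta$, and $t_\beta(\alpha)=t_\eta(\alpha)$ otherwise.

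We show by induction on $\beta$ that $t_\beta|_\gamma$ and $t_\gamma$ differ at finitely many points for every $\gamma<\beta$. Only the limit step needs an argument. Let $\xi$ be the largest limit point of $C_\beta$ with $\xi\leq\gamma$, or $\xi=0$ if there is none. Then $t_\beta|_\xi=t_\xi$, and $C_\beta\cap[\xi,\gamma)$ is finite. So, apart from finitely many points, $\gamma$ is a finite union of intervals on each of which $t_\beta$ agrees with some $t_\eta$, $\eta<\beta$. The induction hypothesis applies to these $t_\eta$ and $t_\gamma$.

Suppose that $\CU$ is uniform on $\lambda$ and not $\chi$-regular. For fixed $\gamma<\lambda$, the sets
$$\{\beta\mid\gamma<\beta<\lambda,\ t_\beta(\alpha)\neq t_\gamma(\alpha)\}\qquad(\alpha<\gamma)$$
form a point-finite family, so they lie in $\CU$ for fewer than $\chi$ indices $\alpha$. If $\gamma$ has cofinality $\chi$, choose $\alpha_\gamma\in C_\gamma$ above all these indices. By Fodor's lemma, $\alpha_\gamma$ has a constant value $\alpha^*$ on an unbounded set $W\subseteq\lambda$.

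Let $\gamma<\delta$ be in $W$. For $\alpha^*\leq\alpha<\gamma$ we have $t_\gamma(\alpha)=t_\beta(\alpha)=t_\delta(\alpha)$ for all $\beta$ in a member of $\CU$. The closed sets $C_\gamma$ and $C_\delta$ contain $\alpha^*$, and their successor functions are given by $t_\gamma$ and $t_\delta$. Hence $C_\gamma\setminus\alpha^*$ is an initial segment of $C_\delta\setminus\alpha^*$. So $\gamma$ is a limit point of $C_\delta$, and $C_\gamma=C_\delta\cap\gamma$. The set $C=\bigcup_{\gamma\in W}C_\gamma$ now contradicts the second property of the sequence $(C_\beta)$.
\end{proof}

\begin{corollary}\label{A-true}
Assertion {\rm (A)} holds if there is no inner model with a measurable cardinal. It also holds if $\square(\lambda)$ is true for arbitrarily large regular cardinals $\lambda$.
\end{corollary}
\begin{proof}
Let $\chi$ and $\kappa$ be infinite cardinals. In both cases there is a regular $\lambda>\kappa$ on which all uniform ultrafilters are $\chi$-regular. The complements of the bounded subsets of $\lambda$ form a $\kappa$-complete filter, and every ultrafilter extending it is uniform. So Theorem \ref{filters}(3) fails.
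\end{proof}

For categories of small presentability rank no extra axiom is needed. Here we adapt the counting argument of \cite{Baz}, \cite[Proposition 4.5]{BP} and \cite{St}.

\begin{theorem}\label{aleph}
Let $n<\omega$. Every locally $\aleph_n$-presentable abelian category with enough injectives is a Grothendieck category.
\end{theorem}
\begin{proof}
Let $J$ be an injective cogenerator. For a regular cardinal $\mu$, let $(Q_\mu)$ be the statement that a morphism defined on a coproduct is a monomorphism whenever its restrictions to all subcoproducts with fewer than $\mu$ summands are monomorphisms. Then $(Q_{\aleph_n})$ holds, since $\aleph_n$-directed colimits are exact. Moreover, $(Q_{\aleph_0})$ implies that $J^{(I)}\to J^I$ is always a monomorphism, hence that $J$ is pure-injective. It suffices to prove that $(Q_{\mu^+})$ implies $(Q_\mu)$.

Suppose that $(Q_{\mu^+})$ holds and $(Q_\mu)$ fails. Then there is a morphism defined on some $L=\bigoplus_{\xi<\mu}X_\xi$ whose kernel $K$ is non-zero, but meets each $L_\zeta=\bigoplus_{\xi<\zeta}X_\xi$, $\zeta<\mu$, in zero. Choose a strong limit cardinal $\lambda>\mu+|\Hom(L,J)|$ of cofinality $\mu$. Then $\lambda^{<\mu}=\lambda$ and $\lambda^\mu=2^\lambda$. Let $Y$ be the coproduct which has one copy of $X_\xi$ for each map $s:\xi\to\lambda$, $\xi<\mu$. We have $|\Hom(Y,J)|\leq2^\lambda$. Each map $\eta:\mu\to\lambda$ gives an embedding $L\to Y$, onto the summands indexed by the restrictions $\eta|_\xi$. Restricting these embeddings to $K$, we get $\sigma:K^{(\lambda^\mu)}\to Y$.

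Let $\eta_a$, $a<\rho\leq\mu$, be distinct maps $\mu\to\lambda$, and let $u_a:K\to J$ be arbitrary. We construct, by recursion on $a$, a morphism $Y\to J$ which induces $u_a$ on the copy of $K$ indexed by $\eta_a$. At step $a$ we choose its components at all $\eta_a|_\xi$. Since $\mu$ is regular, there is $\zeta<\mu$ such that none of these components with $\xi\geq\zeta$ has been chosen before. Those with $\xi<\zeta$, completed by zeros, define $v:L_\zeta\to J$. As $K\cap L_\zeta=0$, there is a morphism $L\to J$ extending both $u_a$ and $v$, and we use its components. The components which are never chosen are zero.

It follows that $\sigma$ is a monomorphism on every subcoproduct with at most $\mu$ summands. By $(Q_{\mu^+})$ it is a monomorphism. Therefore
$$2^\lambda\geq|\Hom(Y,J)|\geq|\Hom(K,J)|^{2^\lambda}\geq2^{2^\lambda},$$
which is impossible.
\end{proof}

\section{Cosilting Objects which are not Pure Injective}

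\begin{definition}\label{def}
Let $\CT$ be a triangulated category with coproducts.
\begin{enumerate}[{(1)}]
\item $\CT$ is {\sl well generated} (see \cite{Kr01,Ne}) if there are a regular cardinal $\alpha$ and a set of objects $\CG$, closed under shifts, such that:
\begin{enumerate}[(a)]
\item if $\Hom_\CT(G,X)=0$ for all $G\in\CG$, then $X=0$;
\item the morphisms $f$ such that $\Hom_\CT(G,f)$ is surjective for all $G\in\CG$ are closed under coproducts;
\item every morphism from an object of $\CG$ to a coproduct factors through a subcoproduct with fewer than $\alpha$ summands.
\end{enumerate}
Such a category has products, by Brown representability.
\item An object $C$ is {\sl cosilting} (see \cite{NSZ,PV}) if the classes
\begin{align*}
\CT^{\leq-1}&=\{X\mid\Hom_\CT(X,C[i])=0\text{ for all }i\leq0\},\\
\CT^{\geq0}&=\{X\mid\Hom_\CT(X,C[i])=0\text{ for all }i>0\}
\end{align*}
form a $t$-structure. It is {\sl cotilting} if, in addition, all products of copies of $C$ lie in the heart.
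\end{enumerate}
\end{definition}

Fix an inaccessible cardinal $\theta$ and a non-zero ring $R$ with $|R|<\theta$. The category $\CM$ of left $R$-modules of cardinality less than $\theta$ is abelian, and it has limits and colimits of size less than $\theta$. Let $\CA_\theta(R)$ be the category of functors from $\CM$ to abelian groups which preserve limits of size less than $\theta$. For $M\in\CM$ we write $h(M)=\Hom_R(M,-)$.

We use the following facts from \cite[Chapter 1]{AR}. The category $\CA_\theta(R)$ is locally $\theta$-presentable, so its $\theta$-directed colimits commute with kernels. The functor $h$ is a duality between $\CM$ and the $\theta$-presentable objects, and it interchanges limits and colimits of size less than $\theta$. Every morphism of $\CA_\theta(R)$ is a $\theta$-directed colimit of morphisms of the form $h(f)$.

\begin{lemma}\label{abelian}
The following statements are true:
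\begin{enumerate}[{\rm (1)}]
\item $\CA_\theta(R)$ is abelian. Every monomorphism (respectively, epimorphism) in it is a $\theta$-directed colimit of morphisms $h(f)$ with $f$ surjective (respectively, injective).
\item $\CA_\theta(R)$ has a $\theta$-presentable projective generator $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\varphi=\varinjlim h(f_i)$, then the coimage and the image of $\varphi$ are the colimits of those of the $h(f_i)$. They are canonically isomorphic, because $\CM$ is abelian and $h$ is exact. A monomorphism is isomorphic to the inclusion of its image, and an epimorphism to the projection onto its image. This gives the second assertion.

(2) The injective cogenerator $W=\Hom_{\mathbb Z}(R,\mathbb Q/\mathbb Z)$ belongs to $\CM$. Put $P=h(W)$. The functor $\Hom(P,-)$ preserves $\theta$-directed colimits and sends $h(f)$ to $\Hom_R(f,W)$. By (1) it preserves epimorphisms. Every $M\in\CM$ embeds in some $W^I$ with $|I|<\theta$, so $h(M)$ is a quotient of $h(W^I)=P^{(I)}$. Hence $P$ is a generator.
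\end{proof}

Strong compactness enters through the following standard observation.

\begin{lemma}\label{nonempty}
Let $\theta$ be strongly compact. Every inverse system $(S_i,p_{ij})$ of non-empty sets of cardinality less than $\theta$, indexed by a $\theta$-directed set $I$, has a non-empty limit.
\end{lemma}
\begin{proof}
Take a $\theta$-complete ultrafilter $\CU$ on $I$ containing all sets $\{j\mid j\geq i\}$, and choose $z_j\in S_j$. Since $|S_i|<\theta$, the map $j\mapsto p_{ij}(z_j)$ has a constant value $x_i\in S_i$ on a member of $\CU$. The family $(x_i)$ is compatible.
\end{proof}

\begin{theorem}\label{example}
The object $J=h(R)$ of $\CA_\theta(R)$ has endomorphism ring $R$, and it is not pure-injective. Moreover, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\theta$ is strongly compact;
\item $J$ is an injective cogenerator;
\item $J$ is injective.
\end{enumerate}
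\end{theorem}
\begin{proof}
We have $\End(J)\cong\End_R(R)^{\mathrm{op}}\cong R$. If $\rho<\theta$, then $J^\rho=h(R^{(\rho)})$, so morphisms $g:J^\rho\to J$ correspond to elements of $R^{(\rho)}$. For such a morphism this means that
\begin{equation*}\tag{$*$}
g\iota_\xi=0\text{ for all but finitely many }\xi,\quad\text{and}\quad g\Delta=\sum_{\xi<\rho}g\iota_\xi.
\end{equation*}
Taking $\rho=\omega$, we see that $J$ is not pure-injective.

(1)$\Rightarrow$(2) Note that $\Hom(\varinjlim h(M_i),J)\cong\varprojlim M_i$. By Lemma \ref{abelian}, the functor $\Hom(-,J)$ sends a monomorphism to the limit of a $\theta$-directed inverse system of surjections $f_i:M_i\to N_i$ in $\CM$. Given $(y_i)\in\varprojlim N_i$, we apply Lemma \ref{nonempty} to the sets $f_i^{-1}(y_i)$ and obtain a preimage. Thus $J$ is injective.

Let $X=\varinjlim h(M_i)$ be a $\theta$-directed colimit with $\Hom(X,J)=0$, so that $\varprojlim M_i=0$. Fix $i$, and let $p_{ij}:M_j\to M_i$ be the transition maps. For $0\neq x\in M_i$ the sets $p_{ij}^{-1}(x)$, $j\geq i$, have an empty limit, hence one of them is empty by Lemma \ref{nonempty}. Since $|M_i|<\theta$, it follows that $p_{ij}=0$ for some $j$. Therefore all morphisms $h(M_i)\to X$ of the colimit vanish, and $X=0$. So the injective object $J$ is a cogenerator.

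(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1) Let $\CF$ be a $\theta$-complete filter on $\Omega$, and take $g:J^\Omega\to J$ as in Lemma \ref{limit}, with $u=1_J$. For $B\subseteq\Omega$, let $\Delta_B:J\to J^\Omega$ have components $1_J$ on $B$ and $0$ elsewhere, and put $m(B)=g\Delta_B$. If $B$ is the disjoint union of sets $B_\xi$, $\xi<\rho<\theta$, there is $\psi:J^\rho\to J^\Omega$ with $\psi\iota_\xi=\Delta_{B_\xi}$ and $\psi\Delta=\Delta_B$. By $(*)$ applied to $g\psi$, almost all $m(B_\xi)$ are zero, and their sum is $m(B)$.

Call $B$ null if $m$ vanishes on all its subsets. Then a union of fewer than $\theta$ null sets is null, and there is no infinite family of pairwise disjoint non-null sets. The complements of the members of $\CF$ are null, and $\Omega$ is not. Consequently there is a non-null set $B$ which is not the union of two disjoint non-null sets. The family $\{A\subseteq\Omega\mid B\setminus A\text{ is null}\}$ is a $\theta$-complete ultrafilter which extends $\CF$.
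\end{proof}

\begin{corollary}\label{derived}
Let $\theta$ be strongly compact, and let $\CA=\CA_\theta(R)$.
\begin{enumerate}[{\rm (1)}]
\item $\CA$ is a locally presentable abelian category with enough projectives and enough injectives, and it is not a Grothendieck category.
\item The derived category $\bD(\CA)$ is well generated, and $J$ is a cotilting object of $\bD(\CA)$ which is not pure-injective.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Combine Lemma \ref{abelian} with Theorems \ref{example} and \ref{AB5}.

(2) The derived category of a locally presentable abelian category has small Hom sets \cite{PS22}. Since $\CA$ has a projective generator and an injective cogenerator, its products and coproducts are exact. So products and coproducts in $\bD(\CA)$ are computed termwise and commute with cohomology. For every complex $X$ there are natural isomorphisms
\begin{align*}
\Hom_{\bD(\CA)}(P[-n],X)&\cong\Hom_\CA(P,H^n(X)),\\
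\Hom_{\bD(\CA)}(X,J[n])&\cong\Hom_\CA(H^{-n}(X),J).
\end{align*}
The first shows that the shifts of $P$ satisfy Definition \ref{def}(1) with $\alpha=\theta$. The morphisms in (b) are those which induce epimorphisms in cohomology. The second shows that the classes associated with $J$ in Definition \ref{def}(2) form the standard $t$-structure. Its heart $\CA$ is a full subcategory closed under products. Hence $J$ is cotilting, and it is not pure-injective by Theorem \ref{example}.
\end{proof}

\begin{remark}\label{not-cg}
In fact $\bD(\CA)$ has no non-zero pure-injective objects. For $Y\in\CA$ the canonical morphism $Y^{(\omega)}\to Y^\omega$ is an epimorphism: this is clear for $Y=h(M)$, and both sides commute with $\theta$-directed colimits. Suppose that $g:Y^\omega\to Y$ satisfies $g\iota_n=1_Y$ for all $n$, and let $s$ be the right shift of $Y^\omega$. Then $gs=g$, so $1_Y=g\iota_0=g(\Delta-s\Delta)=0$. For complexes we apply this to each cohomology object. Since a compactly generated category is cogenerated by pure-injective objects \cite{Kr00}, the category $\bD(\CA)$ is not compactly generated.
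\end{remark}

\section{When Cosilting Objects are Pure Injective}

We will derive assertion (B) from the following hypothesis.
\begin{enumerate}
\item[(Reg)] \textit{For every infinite cardinal $\chi$ there is a regular cardinal $\kappa>\chi$ such that all uniform ultrafilters on cardinals $\lambda$ with $\kappa\leq\lambda\leq2^\kappa$ are $\chi$-regular.}
\end{enumerate}

Let $\CT$ be a well generated triangulated category, with $\CG$ and $\alpha$ as in Definition \ref{def}. We call a morphism $f$ a {\sl phantom} if $\Hom_\CT(G,f)=0$ for all $G\in\CG$. The phantoms form an ideal. Let $\Phi^\omega$ be the class of morphisms which can be written as a composite of $n$ phantoms for every $n\geq1$. The following argument is due to Christensen \cite[Section 3]{Ch}.

\begin{lemma}\label{square-zero}
The composite of two morphisms in $\Phi^\omega$ is zero.
\end{lemma}
\begin{proof}
Let $f:X\to Y$ and $f':Y\to Z$ be in $\Phi^\omega$. By the proof of the Brown representability theorem \cite[Theorem A]{Kr02}, there are a sequence $X_1\to X_2\to\cdots$ and a triangle
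$$\bigoplus_nX_n\longrightarrow\bigoplus_nX_n\longrightarrow X\longrightarrow\bigoplus_nX_n[1]$$
such that $X_1$ and the cones of all $X_n\to X_{n+1}$ are coproducts of objects of $\CG$. By induction on $n$, a composite of $n$ phantoms annihilates every morphism starting in a shift of $X_n$. Hence $f$ factors through a morphism $b:\bigoplus_nX_n[1]\to Y$, and $f'b=0$.
\end{proof}

In the next three statements, $\CH$ is the heart of a $t$-structure on $\CT$. We assume that $\CH$ is closed under coproducts in $\CT$ and has an injective cogenerator $J$. Products in $\CH$ are obtained by applying the cohomological functor $H^0$ to products in $\CT$, so Section \ref{class} applies to $\CH$. Our aim is to cover each object of $\CS_J$ by a morphism in $\Phi^\omega$.

For $X\in\CH$ and a filter $\CF$ on a set $\Lambda$, consider the subobject
$$K_\CF(X)=\bigcap_{A\in\CF}X^{(A)}\subseteq X^{(\Lambda)}$$
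in $\CH$. Let $s_\CF:K_\CF(X)\to X$ be the restriction of the summation morphism $X^{(\Lambda)}\to X$.

\begin{lemma}\label{kernel}
Let $X\in\CH$, and let $\CF$ be a filter on $\Lambda$.
\begin{enumerate}[{\rm (1)}]
\item If $\Lambda\setminus B\in\CF$ whenever $|B|<\alpha$, then $s_\CF$ is a phantom.
\item Suppose that $X\in\CS_J$, and that $\CF$ is $\kappa$-complete and has a base of cardinality at most $2^\kappa$. Suppose also that all uniform ultrafilters on cardinals $\lambda$ with $\kappa\leq\lambda\leq2^\kappa$ are $\chi_X$-regular. Then a morphism $f:X^{(\Lambda)}\to J$ vanishes on $K_\CF(X)$ if and only if $\{t\in\Lambda\mid f\varepsilon_t=0\}\in\CF$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $G\in\CG$, a composite $G\to K_\CF(X)\to X^{(\Lambda)}$ factors through a summand $X^{(B)}$ with $|B|<\alpha$. The projection onto this summand vanishes on $K_\CF(X)$. So the composite is zero.

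(2) The condition is sufficient by the definition of $K_\CF(X)$. Conversely, let $\Omega$ be a base of $\CF$ with $|\Omega|\leq2^\kappa$. Then $K_\CF(X)$ is the kernel of the morphism
$$b:X^{(\Lambda)}\longrightarrow\prod_{A\in\Omega}X^{(\Lambda\setminus A)}$$
of $\CH$ given by the projections. If $f$ vanishes on this kernel, then $f=gb$ for some $g$, since $J$ is injective. By Corollary \ref{Los} there is $Z\subseteq\Omega$ with $|Z|<\kappa$ and $\Omega\setminus Z\in\CN(X,g)$. The set $\bigcap_{A\in Z}A$ belongs to $\CF$. For $t$ in this set, $b\varepsilon_t$ is supported in $\Omega\setminus Z$, hence $f\varepsilon_t=gb\varepsilon_t=0$.
\end{proof}

\begin{proposition}\label{cover}
Assume {\rm (Reg)}. For every $X\in\CS_J$ there is an epimorphism $X'\to X$ in $\CH$ which belongs to $\Phi^\omega$ and has $X'\in\CS_J$.
\end{proposition}
\begin{proof}
Let $\kappa$ be given by (Reg) for $\chi=\max(\chi_X,\alpha)$. Let $\CF_1$ be the filter of complements of bounded subsets of $\kappa$. We define a filter $\CF_{n+1}$ on $\kappa^{n+1}=\kappa\times\kappa^n$ by
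$$A\in\CF_{n+1}\iff\big\{\xi<\kappa\bigm|\{t\mid(\xi,t)\in A\}\in\CF_n\big\}\in\CF_1.$$
All these filters are $\kappa$-complete and have at most $2^\kappa$ members, so Lemma \ref{kernel}(2) applies to them. Put $K_n=K_{\CF_n}(X)$. Since coproducts are exact, $K_n^{(\kappa)}$ is a subobject of $(X^{(\kappa^n)})^{(\kappa)}=X^{(\kappa^{n+1})}$. We claim that
\begin{equation*}\tag{$**$}
K_{n+1}\subseteq K_{\CF_1}(K_n).
\end{equation*}

Suppose that $f:X^{(\kappa^{n+1})}\to J$ vanishes on $K_n^{(\kappa)}$. By Lemma \ref{kernel}(2), the set $\{t\mid f\varepsilon_{(\xi,t)}=0\}$ belongs to $\CF_n$ for every $\xi<\kappa$. Hence $\{(\xi,t)\mid f\varepsilon_{(\xi,t)}=0\}\in\CF_{n+1}$, and $f$ vanishes on $K_{n+1}$. As $J$ is a cogenerator, we obtain $K_{n+1}\subseteq K_n^{(\kappa)}$. For $A\in\CF_1$ we have $A\times\kappa^n\in\CF_{n+1}$, so that
$$K_{n+1}\subseteq K_n^{(\kappa)}\cap X^{(A\times\kappa^n)}=K_n^{(A)}.$$
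This proves $(**)$. Consequently $s_{\CF_{n+1}}$ is the composite
$$K_{n+1}\longrightarrow K_{\CF_1}(K_n)\overset{s_{\CF_1}}\longrightarrow K_n\overset{s_{\CF_n}}\longrightarrow X.$$
By Lemma \ref{kernel}(1) and induction, $s_{\CF_n}$ is a composite of $n$ phantoms.

Now let $\Lambda=\prod_{n\geq1}\kappa^n$. The sets $\prod_nA_n$, with $A_n\in\CF_n$, are non-empty, and they form a base of a $\kappa$-complete filter $\CF$ on $\Lambda$. This base has at most $(2^\kappa)^{\aleph_0}=2^\kappa$ members. Put $X'=K_\CF(X)$, which lies in $\CS_J$ by Lemma \ref{closure}(2). The projection $p_n:\Lambda\to\kappa^n$ induces a morphism $X^{(\Lambda)}\to X^{(\kappa^n)}$ which commutes with the summation morphisms. It maps $X'$ into $K_n$, because $p_n^{-1}(A)\in\CF$ for all $A\in\CF_n$. So $s_\CF$ factors through every $s_{\CF_n}$, and $s_\CF\in\Phi^\omega$.

Finally, let $u:X\to J$ satisfy $us_\CF=0$. The morphism $X^{(\Lambda)}\to J$ with all components equal to $u$ vanishes on $K_\CF(X)$. By Lemma \ref{kernel}(2), one of its components is zero. Thus $u=0$, and $s_\CF$ is an epimorphism.
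\end{proof}

\begin{theorem}\label{heart}
Assume {\rm (Reg)}. Let $\CH$ be the heart of a $t$-structure on a well generated triangulated category. If $\CH$ is closed under coproducts and has an injective cogenerator $J$, then $J$ is pure-injective in $\CH$, and direct limits are exact in $\CH$.
\end{theorem}
\begin{proof}
Let $X\in\CS_J$. Applying Proposition \ref{cover} twice, we find epimorphisms $X''\to X'\to X$ in $\CH$ which belong to $\Phi^\omega$. Their composite is an epimorphism, and it is zero by Lemma \ref{square-zero}. Hence $\CS_J=0$. We conclude by Lemma \ref{closure}(3) and Theorem \ref{AB5}.
\end{proof}

\begin{corollary}\label{B-true}
Assume {\rm (Reg)}. Every cosilting object $C$ of a well generated triangulated category $\CT$ is pure-injective, and direct limits are exact in its heart.
\end{corollary}
\begin{proof}
The passage from $C$ to its heart $\CH$ is standard (see \cite{NSZ,PV}), and we recall it. Both classes of the $t$-structure are closed under coproducts, hence so is $\CH$. We have $C\in\CT^{\geq0}$, since $\Hom_\CT(\CT^{\leq-1},C)=0$. Put $J=H^0(C)$. Because $\Hom_\CT(\CT^{\geq1},C)=0$, the truncation triangle of an object $V\in\CT^{\geq0}$ shows that
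$$H^0:\Hom_\CT(V,C)\longrightarrow\Hom_\CH(H^0(V),J)$$
is bijective. Thus $\Hom_\CH(-,J)$ is the restriction of $\Hom_\CT(-,C)$ to $\CH$, and it is exact since $\Hom_\CT(\CH,C[1])=0$. If it vanishes on $X\in\CH$, then $X\in\CT^{\leq-1}\cap\CT^{\geq0}=0$. So $J$ is an injective cogenerator, and Theorem \ref{heart} applies.

For a set $I$ we have $C^I\in\CT^{\geq0}$ and $H^0(C^I)=J^I$. Choose $g:J^I\to J$ with $g\iota_i=1_J$ for all $i$. By the above bijection, $g=H^0(g')$ for some $g':C^I\to C$, and $g'\iota_i=1_C$ for all $i$.
\end{proof}

We can now collect our results.

\begin{theorem}\label{main}
Consider the assertions {\rm (A)} and {\rm (B)} of the Introduction.
\begin{enumerate}[{\rm (1)}]
\item If there is a strongly compact cardinal, then both are false, and {\rm (B)} fails even for cotilting objects in derived categories.
\item If there is no inner model with a measurable cardinal, then both are true.
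\item If there are arbitrarily large regular cardinals $\kappa$ such that $2^\kappa=\kappa^+$ and both $\square(\kappa)$ and $\square(\kappa^+)$ hold, in particular if $V=L$, then both are true.
\end{enumerate}
Consequently, if the existence of a strongly compact cardinal is consistent with {\rm ZFC}, then {\rm (A)} and {\rm (B)} are independent of {\rm ZFC}.
\end{theorem}
\begin{proof}
Statement (1) is Corollary \ref{derived}. In (2) and (3), assertion (A) follows from Corollary \ref{A-true}. The hypothesis (Reg) holds by Theorem \ref{Donder} in (2) and by Lemma \ref{square} in (3), so (B) follows from Corollary \ref{B-true}.
\end{proof}

\begin{remark}
(a) Suppose that $\CT$ is standard well generated, i.e. the quotient of a compactly generated category by a localizing subcategory generated by a set. Then the heart in Corollary \ref{B-true} is a Grothendieck category, by \cite[Theorem 1.3]{SS}.

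(b) By Theorem \ref{main}(2), some large cardinal assumption is necessary for a counterexample to (A) or (B). We have not determined the exact consistency strength. The independence of (B) concerns the class of all well generated categories: in view of Remark \ref{not-cg}, we do not claim that (Reg) is needed for compactly generated ones.
\end{remark}

\end{document}
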